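\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{{\overline{\mathbb{Q}}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Lieg}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mat}[4]{\big[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\big]}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
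\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\newtheorem{Specialthm}{Theorem}
\renewcommand{\theSpecialthm}{\Alph{Specialthm}}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Double MV cycles and affine MV polytopes]{The crystal structure on double Mirkovi\'c-Vilonen cycles and affine MV polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a semisimple group, Kamnitzer proved that passing from an MV cycle to its polytope identifies the Braverman-Finkelberg-Gaitsgory crystal with the crystal of the canonical basis. We extend this theorem to all untwisted affine Kac-Moody groups. The cycles are now double MV cycles, and the polytopes are affine MV polytopes, which are decorated by partitions. We read the decorated polytope from a generic point of the cycle. The vertices record semi-infinite cells, and the partitions record the multiplicities of the zeros of extremal vectors in loop representations. This solves a problem posed by Muthiah.
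\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a semisimple group and $\Lieg^\vee$ its Langlands dual Lie algebra. The crystal $B(\infty)$ of $\Lieg^\vee$ can be realized on the canonical basis, or, following Braverman-Finkelberg-Gaitsgory \cite{BFG}, on the set of MV cycles for $G$. Kamnitzer showed that MV polytopes parameterize both sets \cite{K1} and that the two resulting crystal structures on polytopes coincide \cite{K2}.

Now let $G$ be an untwisted affine Kac-Moody group. Both sides of this picture still exist. The double MV cycles of \cite{BFG} form a copy $\M$ of $B(\infty)$. The affine MV polytopes of \cite{BKT,BDKT,TW} form a second copy $\cP$, and Muthiah-Tingley \cite{MT2} showed that they encode the PBW parameterizations of the canonical basis. An affine MV polytope carries extra data: a partition $\lambda_\gamma$ for each chamber weight $\gamma$ of the underlying finite-dimensional group $G_0$.

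What has been missing is the map from cycles to polytopes. Baumann-Kamnitzer-Tingley point out this gap in \cite[section 1.2]{BKT}. Muthiah \cite{Mu} poses it as an open problem. He observes that the valuations used in \cite{K1} do not separate double MV cycles, and that it is unclear how a cycle should record the imaginary part of its PBW datum.

We construct this map. A generic point of a double MV cycle $Z$ is represented by an element $g \in G(\C((t)))$. It lies in one semi-infinite cell for each Weyl conjugate of the positive or negative Borel subgroup, and the labels of these cells will be our vertices. Next, $g$ gives an element of $G_0(\C((t))[z^{\pm1}])$. Apply it to an extremal vector of weight $\gamma$ in a fundamental representation of $G_0$, and clear the powers of $t$. The resulting vector vanishes at finitely many points of the line $\{t=0,\ z \in \C^\times\}$. The lengths of its zero scheme at these points will be the parts of $\lambda_\gamma$. Write $\Phi(Z)$ for the decorated polytope obtained in this way.

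\begin{Specialthm}[Theorem \ref{th:main}]
For every untwisted affine $G$, the map $\Phi$ is a bijection from double MV cycles to affine MV polytopes. It carries the BFG crystal structure to the crystal structure on polytopes, and likewise for the twisted operators $e_j^*, f_j^*$.
\end{Specialthm}

The cycles whose weight does not involve $\alpha_0^\vee$ are the MV cycles of $G_0$, and for these the theorem is that of \cite{K2}. In general, it follows that a double MV cycle is determined by a Lusztig datum which can be read from any one of its generic points (Corollary \ref{th:lus}).

The vertices are treated by a rank 1 argument, as in \cite{K2}. We show that a cycle on which $f_j$ and $f_j^*$ agree is symmetric under $s_j$, and this gives a geometric meaning to Saito's reflections (Proposition \ref{th:geommoves}).

\subsection{The partitions}
The partitions need a different argument, in the course of which we determine the zero schemes locally.

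\begin{Specialthm}[Theorem \ref{th:main}]
Take a generic point of a double MV cycle, and let $\gamma$ run over the chamber weights of one Weyl chamber of $G_0$. The corresponding zero schemes are disjoint. At each of their points the ideal is $(t^k,\zeta)$, where $t,\zeta$ are local coordinates.
\end{Specialthm}

The proof compares two adjacent Weyl chambers. Their extremal vectors span a pencil, and the cycle is stable under a group which moves along this pencil. Modulo $t$, the ratio of the two vectors is a rational function of $z$. By counting its poles we find that crossing the wall adds exactly one part to one partition (Proposition \ref{th:wall}). The same rule governs affine MV polytopes.

\subsection{Earlier work}
The closest result is due to Muthiah \cite{Mu}. For $\widehat{SL}_n$, he matched double MV cycles with the Naito-Sagaki-Saito crystal, using valuations on Fock space. That model involves neither affine MV polytopes nor their partitions. In all untwisted types he also extended the formula of Baumann-Gaussent \cite{BG} for the crystal operators, and we rely on this extension. Lemmas \ref{th:stable} and \ref{th:string} below are versions of arguments from \cite{BG,BFG,K2}.

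Bozec-Gaussent \cite{BoG} used masures to recover the lower part of an affine MV polytope from a Littelmann path, and for $\widehat{\mathfrak{sl}}_2$ they also read the partitions from paths. Bouthier-Vasserot \cite{BV} study affine MV cycles in connection with the geometric Satake equivalence. Our reduction to purely imaginary Lusztig data is the one used in \cite{MT1,TW,MT2}. The definition of the partitions was suggested by the point singularities in the Uhlenbeck spaces of \cite{BFG}, and by the subvarieties of Hilbert schemes which are supported on a curve and indexed by partitions \cite[chapter 9]{N}.

\section{Notation}

Let $G_0$ be a simple simply-connected group, split over $\Q$, with maximal torus $T_0$, maximal unipotent subgroup $N_0$ and Weyl group $W_0$. Its simple roots and fundamental weights are $\alpha_i, \omega_i$ for $i \in I_0$. The \textbf{chamber weights} are the weights $\gamma = w\omega_i$ with $w \in W_0$. For each of them we fix a vector $v_\gamma \neq 0$ of weight $\gamma$ in $V(\omega_i)$. A \textbf{spherical chamber} is a set $C = \{w\omega_i : i \in I_0\}$. It determines a set $\Delta_C$ of positive roots of $G_0$, a subgroup $N_C = wN_0w^{-1}$, and an opposite subgroup $N_C^-$. The chamber with $w = e$ is $C_0$.

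Let $\Lieg$ be the untwisted affine algebra of $G_0$, with loop variable $z$, nodes $I = I_0 \cup \{0\}$, fundamental weights $\Lambda_j$ and Weyl group $W$. The group $W$ acts on chamber weights through $W_0$. Let $\Delta_+$ be the set of positive \emph{real} roots. A real root is written $\beta = \bar\beta + m\delta$, with $\bar\beta$ a root of $G_0$. Let $Q^\vee$ be the coroot lattice, $\hgt$ the height function on it, and $\delta^\vee \in Q^\vee$ the canonical central element. For $\mu \in Q^\vee$, the corresponding coweight of $G_0$ is $\bar\mu$.

A \textbf{positive system} is a set $\Psi = \pm w\Delta_+$ with $w \in W$. Its \textbf{sign} is $\pm$, and its simple roots are the $\pm w\alpha_j$. Given a family $(\mu_\Psi)$ indexed by positive systems, we abbreviate
\[
\mu_w = \mu_{w\Delta_+}, \qquad \mu^w = \mu_{-w\Delta_+}.
\]
Let $\Inv(w) = \Delta_+ \cap -w\Delta_+$. For a spherical chamber $C$, put
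\begin{align*}
A_C &= \{\beta \in \Delta_+ : \bar\beta \notin \Delta_C\}, & W_C &= \{w : \Inv(w) \subset A_C\},\\
A^C &= \{\beta \in \Delta_+ : \bar\beta \in \Delta_C\}, & W^C &= \{w : \Inv(w) \subset A^C\}.
\end{align*}

Let $\K = \C((t))$ and $\cO = \C[[t]]$. We write $G(\K)$ for the minimal simply-connected Kac-Moody group of $\Lieg$ over $\K$ (see \cite{R}). It is generated by root subgroups $x_\beta(\K)$, and we set $x_j = x_{\alpha_j}$, $y_j = x_{-\alpha_j}$. These two come from a map $\psi_j : SL_2(\K) \to G(\K)$, and $\bar s_j = \psi_j\big(\mat{0}{1}{-1}{0}\big)$. The torus is $T(\K) = Q^\vee \otimes \K^\times$. The $x_\beta(\K)$ with $\beta \in \Psi$ generate a group $N_\Psi(\K)$, and $N = N_{\Delta_+}$. The Chevalley involution $\Omega$ of $G(\K)$ exchanges $x_j(a)$ and $y_j(-a)$.

The group $G(\K)$ acts on $V(\pm\Lambda_j) \otimes \K$, where $V(\Lambda_j)$ and $V(-\Lambda_j)$ are the integrable highest and lowest weight modules, taken over $\Q$. Their extremal vectors are denoted $v_{\pm w\Lambda_j}$. There is also a homomorphism
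\[
\pi : G(\K) \to G_0(\K[z^{\pm1}]), \qquad \pi(x_{\bar\beta + m\delta}(a)) = x_{\bar\beta}(\pm az^m).
\]
For a $\Q$-algebra $A$, let $\widehat N(A)$ be the group of $g \in G_0(A[[z]])$ with $g|_{z=0} \in N_0(A)$. This is the pro-unipotent completion of $N$. Applying $W$ and $\Omega$ gives groups $\widehat N_\Psi(A) \subset G_0(A((z^{\pm1})))$, where $\pm$ is the sign of $\Psi$.

\section{Crystal structure via affine MV polytopes}

This section collects known results. The sources work with $B(-\infty)$. We have rewritten them for $B(\infty)$, with $f_j$ acting at the lowest vertex as in \cite{K2}.

\subsection{The crystal $B(\infty)$}
The crystal $B(\infty)$ of $\Lieg^\vee$ has operators $e_j, f_j$, and their conjugates $e_j^*, f_j^*$ under Kashiwara's involution. Let $\eps_j(b)$ and $\eps_j^*(b)$ be the number of times that $e_j$ and $e_j^*$ can be applied to $b$. Set
\[
p_j(b) = \eps_j(b) + \eps_j^*(b) + \langle \wt(b), \alpha_j \rangle.
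\]

\begin{Proposition}[\cite{KS}, {\cite[Proposition 1.4]{TW}}] \label{th:KS}
Let $B$ be a set with two crystal structures $f_j, f_j^*$ and a common weight function. Suppose that both are highest weight crystals, with the same highest element, of weight $0$, and that $f_j, f_j^*$ never vanish. Suppose also that for all $b \in B$ and $j \in I$:
\begin{enumerate}
\item $f_i^* f_j b = f_j f_i^* b$ for $i \neq j$;
\item $p_j(b) \ge 0$;
\item if $p_j(b) = 0$, then $f_j b = f_j^* b$;
\item if $p_j(b) \ge 1$, then $\eps_j^*(f_j b) = \eps_j^*(b)$ and $\eps_j(f_j^* b) = \eps_j(b)$;
\item if $p_j(b) \ge 2$, then $f_j f_j^* b = f_j^* f_j b$.
\end{enumerate}
Then there is a bijection $B(\infty) \to B$ respecting both structures. Moreover, $B(\infty)$ satisfies these conditions.
\end{Proposition}

By (iv), the element $f_j^{p_j(b)} b$ has $p_j = 0$. When $\eps_j(b) = 0$, the \textbf{Saito reflection} of $b$ is
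\begin{equation} \label{eq:saito}
\sigma_j b = (e_j^*)^{\eps_j^*(b)} f_j^{p_j(b)} b.
\end{equation}
It is a bijection from $\{\eps_j = 0\}$ to $\{\eps_j^* = 0\}$. See \cite[Corollary 1.5 and Definition 1.6]{TW}, where it is called $\sigma_j^*$.

\subsection{Affine MV polytopes}
To each $b \in B(\infty)$, Tingley-Webster \cite{TW} attach a polytope in $Q^\vee \otimes \R$, which we consider up to translation, together with a partition $\lambda_\gamma(b)$ for each chamber weight $\gamma$. This decorated polytope $P(b)$ is the \textbf{affine MV polytope} of $b$. The map $b \mapsto P(b)$ is injective, so its image $\cP$ inherits both crystal structures. The set $\cP$ is characterized by conditions on $2$-faces \cite[Theorem B]{TW}. In symmetric types these are the polytopes of \cite{BKT}, with the partitions transposed \cite[Theorem C]{TW}.

For $\Psi = \pm w\Delta_+$, there is a unique vertex $\mu_\Psi(b)$ at which all the functions $\pm w\Lambda_j$ are minimal, and every vertex arises in this way. If $\beta$ is a simple root of $\Psi$, then $\mu_{s_\beta\Psi} - \mu_\Psi = n\beta^\vee$ for some $n \in \N$. We call $n$ the \textbf{length of the edge} $(\Psi,\beta)$. The partition $\lambda_\gamma$ decorates the face on which $\gamma$ is minimal.

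We call a pair $(b,C)$ \textbf{imaginary} if
\begin{equation} \label{eq:imag}
\mu_w = \mu_e \ \text{ for all } w \in W_C, \qquad \mu^w = \mu^e \ \text{ for all } w \in W^C.
\end{equation}

\begin{Theorem}[\cite{TW}, {\cite[Theorem 3.12]{MT2}}] \label{th:poly}
The polytopes $P(b)$ have the following properties. In (ii) and (iii), equalities of vertices hold up to a translation independent of $\Psi$.
\begin{enumerate}
\item $\mu_e - \mu^e = \wt(b)$, \ $\mu_{s_j} - \mu_e = \eps_j(b)\alpha_j^\vee$, \ and \ $\mu^e - \mu^{s_j} = \eps_j^*(b)\alpha_j^\vee$.
\item The operator $f_j$ preserves $\mu_\Psi$ when $-\alpha_j \in \Psi$, and preserves $\lambda_\gamma$ when $\gamma \in C$ and $\alpha_j \in A_C$. The operator $f_j^*$ preserves $\mu_\Psi$ when $\alpha_j \in \Psi$, and preserves $\lambda_\gamma$ when $\gamma \in C$ and $\alpha_j \in A^C$.
\item Suppose $\eps_j(b) = 0$. Then $\mu_{s_j\Psi}(\sigma_j b) = s_j\mu_\Psi(b)$ when $-\alpha_j \in \Psi$, and $\lambda_{s_j\gamma}(\sigma_j b) = \lambda_\gamma(b)$ when $\gamma \in C$ and $\alpha_j \in A_C$.
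\item If $(b,C)$ is imaginary, then $\mu^e - \mu_e = \sum_{\gamma \in C} d_\gamma |\lambda_\gamma(b)|\, \delta^\vee$, for certain positive constants $d_\gamma$.
\item Suppose that $(b,C_0)$ is imaginary and that $\lambda_{\omega_i}(b)$ has largest part $n \ge 1$. Then $\lambda_{s_i\omega_i}(b)$ is obtained from $\lambda_{\omega_i}(b)$ by deleting one part $n$. Moreover, with $C' = s_iC_0$,
\begin{equation} \label{eq:trap}
\begin{aligned}
\mu_w - \mu_e &= \begin{cases} n\alpha_i^\vee & \text{if } \alpha_i \in \Inv(w) \\ 0 & \text{otherwise} \end{cases} && (w \in W_{C'}), \\
\mu^e - \mu^w &= \begin{cases} n(\delta - \alpha_i)^\vee & \text{if } \delta - \alpha_i \in \Inv(w) \\ 0 & \text{otherwise} \end{cases} && (w \in W^{C'}).
\end{aligned}
\end{equation}
\end{enumerate}
\end{Theorem}

Part (v) is the rule for $\widehat{\mathfrak{sl}}_2$ polytopes with one purely imaginary side \cite[Theorem 3.11]{MT1}. It applies, by \cite[Theorem B]{TW}, to the $2$-face lying between the imaginary edges for $C_0$ and $C'$.

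\subsection{Lusztig data} \label{se:lus}
A word $(i_k)_{k \in \Z}$ is \textbf{adapted} to $C$ if $(i_1,i_2,\dots)$ and $(i_0,i_{-1},\dots)$ are infinite reduced words with inversion sets $A_C$ and $A^C$. Such words exist, and any reduced word for an element of $W_C$ (resp.\ $W^C$) begins the first (resp.\ second) half of one (see \cite[section 2]{BKT}). An adapted word gives two paths along the edges of $P(b)$,
\[
\mu_e,\ \mu_{s_{i_1}},\ \mu_{s_{i_1}s_{i_2}},\ \dots \qquad \text{and} \qquad \mu^e,\ \mu^{s_{i_0}},\ \mu^{s_{i_0}s_{i_{-1}}},\ \dots.
\]
Let $n_1, n_2, \dots$ and $n_0, n_{-1}, \dots$ be the lengths of their edges. Almost all of these are zero. The sequence $(n_k)$ together with $(\lambda_\gamma)_{\gamma \in C}$ is the \textbf{Lusztig datum} of $P(b)$. Every $w \in W_C$ lies below some $s_{i_1} \cdots s_{i_k}$ in the weak order, and similarly for $W^C$. Hence $(b,C)$ is imaginary exactly when all $n_k$ vanish.

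By a \textbf{move} we mean one of the following changes of the pair $(b,C)$, or its inverse:
\begin{align*}
(b,C) &\mapsto (f_j b, C) && \text{if } \alpha_j \in A_C, \\
(b,C) &\mapsto (f_j^* b, C) && \text{if } \alpha_j \in A^C, \\
(b,C) &\mapsto (\sigma_j b, s_jC) && \text{if } \alpha_j \in A_C \text{ and } \eps_j(b) = 0.
\end{align*}

\begin{Lemma} \label{th:moves}
Every pair $(b,C)$ is connected by moves to an imaginary pair $(b',C_0)$.
\end{Lemma}

\begin{proof}
Fix an adapted word and apply Theorem \ref{th:poly}(i)--(iii). The operator $e_{i_1}$ lowers $n_1$ by one and fixes the other $n_k$. The operator $e_{i_0}^*$ does the same for $n_0$. If $n_1 = 0$, the third move with $j = i_1$ shifts the word and the sequence $(n_k)$ by one place, and the shifted word is adapted to $s_jC$. If $n_0 = 0$, we can shift in the other direction. So the nonzero $n_k$ can be erased one after another.

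Once the pair is imaginary, take any $j \in I_0$. The root $\alpha_j$ lies in $A_C$ or in $A^C$, so $j$ is $i_1$ or $i_0$ for some adapted word. A shift then gives an imaginary pair with chamber $s_jC$. Repeating this, we reach $C_0$.
\end{proof}

\section{Crystal structure via double MV cycles}

\subsection{Semi-infinite cells}
Let $G(\cO)$ be the group of $g \in G(\K)$ which stabilize the lattices $V(\pm\Lambda_j) \otimes \cO$ and satisfy $\pi(g) \in G_0(\cO[z^{\pm1}])$. We use
\[
\Gr = G(\cO) \backslash G(\K)
\]
only as a set, with its right action of $G(\K)$ and the involution $\Omega$.

Let $B(\K) = T(\K)N(\K)$. Each minimal parabolic subgroup of $G(\K)$ equals $\psi_j(SL_2(\cO))B(\K)$, so the set $G(\cO)B(\K)$ is stable under right multiplication by all of them. Hence it is $G(\K)$. Using $W$ and $\Omega$, we see that for every $\Psi$ a point $L \in \Gr$ can be written
\[
L = [g t^\mu], \qquad g \in N_\Psi(\K),\ \mu \in Q^\vee.
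\]
We put $\mu_\Psi(L) = \mu$. This is well defined: if $D_\nu([h]) = \val(hv_\nu)$, then
\[
D_{\pm w\Lambda_j}(L) = \langle \mu_\Psi(L), \pm w\Lambda_j \rangle \qquad (\Psi = \pm w\Delta_+).
\]

Now let $R = \cO[z^{\pm1}]$, and let $L = [g]$ and $\gamma$ be given. Multiply $\pi(g)v_\gamma$ by the power of $t$ for which its coordinates lie in $R$ and are not all divisible by $t$. These coordinates generate an ideal $J_\gamma(L) \subset R$, which does not depend on the choice of $g$. Since $\pi(g)$ is invertible over $R[t^{-1}]$, this ideal contains a power of $t$. So $R/J_\gamma(L)$ has finite length, and is supported at finitely many points $(t,z) = (0,p)$ with $p \in \C^\times$. We define $\lambda_\gamma(L)$ to be the partition formed by its lengths at these points.

We say that $L$ is $C$-\textbf{simple} if the ideals $J_\gamma(L)$ for $\gamma \in C$ have disjoint supports, and each of them is locally of the form $(t^k,\zeta)$, where $t$ and $\zeta$ generate the maximal ideal. The length at such a point is $k$.

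The following rules are immediate from the definitions. Here $a \in \K$ and $\tau \in T(\K)$.
\begin{equation} \label{eq:rules}
\begin{aligned}
\mu_\Psi(Lx_\beta(a)) &= \mu_\Psi(L) \ \text{ if } \beta \in \Psi, &
J_\gamma(Lx_\beta(a)) &= J_\gamma(L) \ \text{ if } \gamma \in C,\ \bar\beta \in \Delta_C, \\
\mu_\Psi(Lt^\nu) &= \mu_\Psi(L) + \nu, &
J_\gamma(L\tau) &= J_\gamma(L), \\
\mu_\Psi(L\bar s_j) &= s_j\mu_{s_j\Psi}(L), &
J_\gamma(L\bar s_j) &= J_{s_j\gamma}(L).
\end{aligned}
\end{equation}
We also have $\mu_\Psi(\Omega L) = -\mu_{-\Psi}(L)$.

Let $\beta$ be a simple root of $\Psi$. Then $N_\Psi = x_\beta \ltimes (N_\Psi \cap N_{s_\beta\Psi})$, and projection to the first factor is a homomorphism $\chi_\beta : N_\Psi(\K) \to \K$. It extends to $\widehat N_\Psi(\K)$, and maps $\widehat N_\Psi(\cO)$ to $\cO$. For $L = [gt^\mu]$ with $g \in N_\Psi(\K)$, this decomposition and a calculation in $SL_2$ give
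\begin{equation} \label{eq:edge}
\mu_{s_\beta\Psi}(L) - \mu_\Psi(L) = \max(0, -\val \chi_\beta(g))\, \beta^\vee.
\end{equation}

\subsection{Double MV cycles}
For $\theta \in Q^\vee$, let $\F^\theta$ be the scheme of maps of degree $\theta$ from $\mathbb{P}^1$ to the Kashiwara flag scheme which send $\infty$ to the base point and $\mathbb{P}^1 \setminus \{0\}$ into the open cell. The open cell is $\widehat N$. So a point of $\F^\theta$ is an element $g \in \widehat N(\C[t^{-1}])$ with $g(\infty) = 1$, such that $gv_{-\Lambda_j}$ has a pole of order exactly $\langle \theta, \Lambda_j \rangle$ at $t = 0$, for each $j$. The scheme $\F^\theta$ is defined over $\Q$, and $\F^0$ has a single point.

As $\widehat N$ is pro-unipotent, each coset in $\widehat N(\cO) \backslash \widehat N(\K)$ contains exactly one $g \in \widehat N(\C[t^{-1}])$ with $g(\infty) = 1$. We therefore regard the points of $\F^\theta$ as cosets. A \textbf{double MV cycle} of weight $-\theta$ is an irreducible component of $\F^\theta$. Let $\M$ be the set of all of them.

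\begin{Theorem}[\cite{BFG}, {\cite[section 3]{Mu}}] \label{th:BFG}
\leavevmode
\begin{enumerate}
\item $\F^\theta$ is of finite type and of pure dimension $\hgt\theta$.
\item The set $\M$ has a crystal structure isomorphic to $B(\infty)$.
\item Let $Z'$ be obtained from $Z$ by the $j$th lowering operator of this structure. Then for some integer $c$, the formula $(g,u) \mapsto g\,x_j(ut^c)$ defines a dominant rational map from $Z \times \C^\times$ to $Z'$.
\end{enumerate}
\end{Theorem}

Part (iii) is a weak form of Muthiah's formula. He uses cosets on the other side, and one passes between the conventions by inversion. The structure in (ii) is the one which carries a star in \cite{BFG}.

Let $L = [gt^\mu]$ with $g \in N(\K)$, and put $\theta(L) = \mu^e(L) - \mu_e(L)$. The coset $\iota(L) = \widehat N(\cO)\pi(g)$ depends only on $L$, and it is a point of $\F^{\theta(L)}$. An element of $N(\K)$ acts on $V(\pm\Lambda_j)$ through its image in $\widehat N(\K)$, so it lies in $G(\cO)$ if that image lies in $\widehat N(\cO)$. Hence $\iota(L)$ and $\mu_e(L)$ determine $L$.

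\subsection{Generic points}
We use generic points in the sense of Weil. This lets us treat $N$ and its opposite symmetrically without putting a geometric structure on $\Gr$.

Let $\kk \subset \C$ be a countable algebraically closed subfield. The group $\Aut(\C/\kk)$ acts on $\K$ coefficientwise, and hence on $\Gr$. This action commutes with $\iota$, with $\Omega$, and with right multiplication by $G(\kk((t)))$. It preserves $\mu_\Psi$, $\lambda_\gamma$ and $C$-simplicity.

Let $\kk(L)$ be the fixed field of the stabilizer of $L$. It is the field generated over $\kk$ by the coordinates of $\iota(L)$. By Theorem \ref{th:BFG}(i),
\begin{equation} \label{eq:dim}
\operatorname{tr.deg}_\kk \kk(L) \le \hgt\theta(L).
\end{equation}
We call $L$ $\kk$-\textbf{generic} if equality holds. In this case $\iota(L)$ lies on exactly one cycle $Z$, and we write $L \in Z_\kk$. Two points of $Z_\kk$ with the same $\mu_e$ are conjugate under $\Aut(\C/\kk)$. Note that $Z_\kk \subset Z_\Qb$. Also, if $L \in Z_\kk$, then elements of $\kk$ which are algebraically independent over $\Qb$ remain so over $\Qb(L)$.

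Each $Z_\kk$ is nonempty. This is clear in weight $0$. Suppose that $L \in Z_\kk$ has $\mu_e(L) = 0$, and that $u$ is transcendental over $\kk(L)$. Then $Lx_j(ut^c) \in Z'_\kk$ in the notation of Theorem \ref{th:BFG}(iii). By part (ii) of that theorem, we reach every cycle in this way.

We may now set $\mu_\Psi(Z) = \mu_\Psi(L)$ and $\lambda_\gamma(Z) = \lambda_\gamma(L)$ for any $L \in Z_\Qb$. The former are defined up to a common translation. Let $\Phi(Z)$ be the convex hull of the $\mu_\Psi(Z)$, decorated by the $\lambda_\gamma(Z)$. We call $Z$ $C$-\textbf{simple} if its generic points are. Since $\Omega$ preserves both sides of (\ref{eq:dim}), it induces an involution of $\M$.

\subsection{Crystal structure}
Fix $j \in I$. Define $\eps_j(L)$ and $\eps_j^*(L)$ by the formulas of Theorem \ref{th:poly}(i), and put
\begin{align*}
c(L) &= \langle \mu_e(L), \alpha_j \rangle + \eps_j(L) = D_{\Lambda_j}(L) - D_{s_j\Lambda_j}(L), \\
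c^*(L) &= -\langle \mu^e(L), \alpha_j \rangle + \eps_j^*(L) = D_{-\Lambda_j}(L) - D_{-s_j\Lambda_j}(L).
\end{align*}
Thus $c^*(L) = c(\Omega L)$.

Let $m = \langle \mu_{s_j}(L), \alpha_j \rangle = c(L) + \eps_j(L)$. Right multiplication by $y_j(\K)$ preserves $\mu_{s_j}$ and $\mu^e$. By (\ref{eq:edge}), applied to $\Psi = s_j\Delta_+$ and $\beta = -\alpha_j$, there is a unique Laurent polynomial $a_L$, with terms of degree less than $m$, such that
\begin{equation} \label{eq:eps}
\eps_j(Ly_j(a)) = \max(0,\ m - \val(a_L + a)) \qquad \text{for all } a \in \K.
\end{equation}
Its terms lie in the $\eps_j(L)$ degrees $c(L), \dots, m-1$. Put $L^\circ = Ly_j(-a_L)$, so that $\eps_j(L^\circ) = 0$.

\begin{Lemma} \label{th:stable}
Let $L \in Z_\kk$, and let $H$ be the group generated by
\[
T(\kk[[t]]), \qquad y_j(t^{c(L)}\kk[[t]]), \qquad x_j(t^{c^*(L)}\kk[[t]]).
\]
For every $h \in H$, we have $Lh \in Z_\kk$ and $\mu_e(Lh) = \mu_e(L)$.
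\end{Lemma}

\begin{proof}
Let $h \in y_j(t^{c(L)}\kk[[t]])$. By (\ref{eq:eps}), we have $\eps_j(Lh) \le \eps_j(L)$, so $\hgt\theta(Lh) \le \hgt\theta(L)$. On the other hand $\kk(Lh) = \kk(L)$. So (\ref{eq:dim}) forces equality, and $Lh$ is $\kk$-generic.

Thus the group $t^{c(L)}\kk[[t]]$ acts on the set of $\kk$-generic points with the same $\mu_e$, $\mu_{s_j}$ and $\mu^e$ as $L$. This action commutes with $\Aut(\C/\kk)$, which has finitely many orbits on the set. A divisible group acts trivially on a finite set, so each orbit is preserved. The same argument applies to the divisible group $T(\kk[[t]])$, and applying $\Omega$ gives the result for $x_j$.
\end{proof}

The map $L \mapsto (L^\circ, a_L)$ is injective and equivariant, so $\kk(L)$ is generated over $\kk(L^\circ)$ by the $\eps_j(L)$ coefficients of $a_L$. Also $\hgt\theta(L) = \hgt\theta(L^\circ) + \eps_j(L)$. Therefore $L$ is $\kk$-generic if and only if $L^\circ$ is $\kk$-generic and these coefficients are algebraically independent over $\kk(L^\circ)$. Passing to orbits, we obtain a bijection
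\[
\M \to \{Z \in \M : \eps_j(Z) = 0\} \times \N, \qquad Z \mapsto (Z^\circ, \eps_j(Z)).
\]
We define $f_j$ and $e_j$ to raise and lower the second coordinate by one. This is the rank 1 construction of \cite{BFG}, in the form used in \cite{K2}. We put $f_j^* = \Omega f_j \Omega$ and $e_j^* = \Omega e_j \Omega$. For $L \in Z_\Qb$ and $u$ transcendental over $\Qb(L)$, the definition gives
\begin{equation} \label{eq:f}
Ly_j(ut^{c(L)-1}) \in (f_jZ)_\Qb, \qquad Lx_j(ut^{c^*(L)-1}) \in (f_j^*Z)_\Qb.
\end{equation}

\begin{Lemma} \label{th:string}
The operators $f_j^*$ are the lowering operators of Theorem \ref{th:BFG}.
\end{Lemma}

\begin{proof}
Let $L \in Z_\kk$ and $a \in \kk((t))$, and let $a_+$ be the part of $a$ in degrees at least $m$. Then $(Ly_j(a))^\circ = L^\circ y_j(a_+)$, which lies in $Z^\circ_\kk$ by Lemma \ref{th:stable}. So if $Ly_j(a)$ is $\Qb$-generic, its cycle lies on the $f_j$-string of $Z$. Applying $\Omega$ gives the same statement for $x_j$ and $f_j^*$.

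Now take $\mu_e(L) = 0$, and $u \in \kk$ transcendental over $\Qb$. The point $Lx_j(ut^c)$ of Theorem \ref{th:BFG}(iii) lies in $Z'_\Qb$. Hence $Z'$ lies on the $f_j^*$-string of $Z$, and comparing weights gives $Z' = f_j^*Z$.
\end{proof}

\begin{Proposition} \label{th:bicrystal}
There is a bijection $b \mapsto Z_b$ from $B(\infty)$ to $\M$ which respects $f_j$ and $f_j^*$. Moreover, if $p_j(Z) = 0$ and $L \in Z_\Qb$, then $L\bar s_j \in Z_\Qb$.
\end{Proposition}

\begin{proof}
By Lemma \ref{th:string} and the symmetry $\Omega$, both structures are highest weight crystals. We check the conditions of Proposition \ref{th:KS}.

Choose $\kk$ containing algebraically independent elements $u, u'$, and let $L \in Z_\kk$. Write $c, c^*$ for $c(L), c^*(L)$, so that $p_j(Z) = c + c^*$. Let $H$ be as in Lemma \ref{th:stable}, and put $a = ut^{c-1}$ and $a' = u't^{c^*-1}$.

(i) For $i \neq j$, the groups $x_i(\K)$ and $y_j(\K)$ commute. The first preserves $\mu_e$ and $\mu_{s_j}$, and the second preserves $\mu^e$ and $\mu^{s_i}$. So each preserves the exponent which appears in (\ref{eq:f}) for the other. Hence one point is generic in both $f_i^*f_jZ$ and $f_jf_i^*Z$.

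(ii) Normalize the vectors so that $y_j(r)v_{-s_j\Lambda_j} = v_{-s_j\Lambda_j} + rv_{-\Lambda_j}$. By Lemma \ref{th:stable}, the points $L$ and $Ly_j(t^c)$ have the same $D_{-s_j\Lambda_j}$. Hence $c + D_{-\Lambda_j}(L) \ge D_{-s_j\Lambda_j}(L)$, which says that $c + c^* \ge 0$.

(iii) Suppose that $c^* = -c$, and define $\psi\big(\mat{r_1}{r_2}{r_3}{r_4}\big) = \psi_j\big(\mat{r_1}{t^{-c}r_2}{t^cr_3}{r_4}\big)$. Then $\psi(SL_2(\kk[[t]])) \subset H$. In particular $\bar s_j t^{c\alpha_j^\vee} \in H$, which proves the last assertion of the proposition for $L \in Z_\kk$, and so by conjugation for $L \in Z_\Qb$. Next, we have
\[
\begin{bmatrix} 1 & u/t \\ 0 & 1 \end{bmatrix}
\begin{bmatrix} 1/t & 0 \\ 0 & t \end{bmatrix}
=
\begin{bmatrix} 0 & u \\ -1/u & t \end{bmatrix}
\begin{bmatrix} 1 & 0 \\ 1/(ut) & 1 \end{bmatrix}.
\]
Applying $\psi$ gives $Lx_j(ut^{c^*-1})t^{-\alpha_j^\vee} = (Lh)\,y_j(u^{-1}t^{c-1})$ with $h \in H$. By (\ref{eq:f}), this point is generic in both $f_j^*Z$ and $f_jZ$.

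(iv) We have
\[
D_{-s_j\Lambda_j}(Ly_j(a)) = \min\big(D_{-s_j\Lambda_j}(L),\ c - 1 + D_{-\Lambda_j}(L)\big).
\]
Indeed, the leading terms can cancel for at most one value of $u$, and that value lies in $\Qb(L)$. Hence $c^*(Ly_j(a)) = \max(c^*, 1-c)$, which equals $c^*$ when $c + c^* \ge 1$. Since $\mu^e$ is unchanged, so is $\eps_j^*$. The other half follows by applying $\Omega$.

(v) Suppose that $c + c^* \ge 2$. By (iv), the point $Ly_j(a)x_j(a')$ is generic in $f_j^*f_jZ$.

If $c + c^* = 2$, put $r = 1 + uu'$. Then
\[
y_j(a)x_j(a') = \alpha_j^\vee(r^{-1})\, x_j(ra')\, y_j(a/r).
\]
The first factor lies in $H$, and $ru'$ and $u/r$ are algebraically independent. So our point is generic in $f_jf_j^*Z$.

If $c + c^* > 2$, then $y_j(a)x_j(a') = h\,x_j(a')y_j(a)$, where
\[
h = \psi_j\left( \begin{bmatrix} 1 - aa' & aa'^2 \\ -a^2a' & 1 + aa' + a^2a'^2 \end{bmatrix} \right).
\]
Here $\val(aa') \ge 1$, $\val(aa'^2) \ge c^*$ and $\val(a^2a') \ge c$. The Gauss decomposition shows that $h \in H$, and we conclude in the same way.
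\end{proof}

\begin{Theorem} \label{th:main}
For all $b \in B(\infty)$, we have $\Phi(Z_b) = P(b)$. More precisely, $\mu_\Psi(Z_b) = \mu_\Psi(b)$ for all $\Psi$, up to a common translation, and $\lambda_\gamma(Z_b) = \lambda_\gamma(b)$ for all $\gamma$. Thus $\Phi : \M \to \cP$ is a bijection which respects both crystal structures. In addition, every double MV cycle is $C$-simple for every spherical chamber $C$.
\end{Theorem}

We deal with the vertices now, and with the partitions in section \ref{se:partitions}.

\subsection{The vertices}

\begin{Proposition} \label{th:geommoves}
Parts (i), (ii), (iii) of Theorem \ref{th:poly} hold for the data $\mu_\Psi(Z_b)$ and $\lambda_\gamma(Z_b)$. Moreover, the property ``$Z_b$ is $C$-simple'' is invariant under moves of $(b,C)$.
\end{Proposition}

\begin{proof}
Part (i) holds by construction. Part (ii), and the invariance under the first two moves, follow from (\ref{eq:f}) and the first line of (\ref{eq:rules}).

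For (iii) and the third move, let $Z = Z_b$ and $Z_1 = f_j^{p_j(b)}Z$. Passing from $Z$ to $Z_1$ preserves the data attached to $\Psi \ni -\alpha_j$, and to $C$ with $\alpha_j \in A_C$. Since $p_j(Z_1) = 0$, the set of generic points of $Z_1$ is stable under $\bar s_j$. By (\ref{eq:rules}), these data therefore correspond under $s_j$ to the data of $Z_1$ attached to $s_j\Psi$ and $s_jC$. Now $\alpha_j \in s_j\Psi$ and $\alpha_j \in A^{s_jC}$, so the latter data are preserved by $e_j^*$. By (\ref{eq:saito}), they are also the data of $\sigma_jZ$.
\end{proof}

\begin{Proposition} \label{th:vertices}
Up to a common translation, $\mu_\Psi(Z_b) = \mu_\Psi(b)$ for all $\Psi$.
\end{Proposition}

\begin{proof}
We show that parts (i)--(iii) of Theorem \ref{th:poly} determine all the differences $\mu_w - \mu_e$ and $\mu^w - \mu^e$. This suffices, since $\mu_e - \mu^e = \wt(b)$. We argue by induction on the length of $w$, for all $b$ at once. Write $w = s_jw'$ with $w' < w$.

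The difference $\mu_{s_j} - \mu_e$ is given by (i). By (ii), the difference $\mu_w - \mu_{s_j}$ is unchanged by $e_j$, so we may assume $\eps_j(b) = 0$. By (iii) it then equals $s_j\big(\mu_{w'}(\sigma_jb) - \mu_e(\sigma_jb)\big)$, which is known by induction.

In the same way, $\mu^w - \mu^{s_j}$ is unchanged by $e_j^*$, so we may assume $b = \sigma_jb'$. It then equals $s_j\big(\mu^{w'}(b') - \mu^e(b')\big)$.
\end{proof}

\section{The partitions} \label{se:partitions}

\subsection{Behaviour at $z = 0$ and $z = \infty$}
The ideals $J_\gamma$ describe the vectors $\pi(g)v_\gamma$ over $z \in \C^\times$. The next lemma shows that the vertices control these vectors at the two remaining points.

\begin{Lemma} \label{th:local}
Let $\Psi$ be a positive system, and let $q = z^{\pm1}$ according to its sign. Let $C$ be a spherical chamber, and let $L = [gt^\mu]$ with $g \in N_\Psi(\K)$. Suppose that $\mu_{\Psi'}(L) = \mu$ for every $\Psi'$ of the same sign such that $\bar\beta \notin \Delta_C$ for all $\beta \in \Psi \setminus \Psi'$. Then
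\[
\pi(g) = \kappa\eta, \qquad \kappa \in \widehat N_\Psi(\cO), \quad \eta \in \widehat N_\Psi(\K) \cap N_C(\K((q))).
\]
In particular, $\pi(gt^\mu)v_\gamma$ has $t$-adic valuation $\langle \bar\mu, \gamma \rangle$ for each $\gamma \in C$.
\end{Lemma}

\begin{proof}
Using translations, $W$ and $\Omega$, we may assume that $\mu = 0$ and $\Psi = \Delta_+$. The hypothesis is then that $\mu_w(L) = 0$ for all $w \in W_C$.

Since $N_0$ lies in the open cell $N_C^-T_0N_C$, we can factor $\pi(g) = \kappa_1\tau\eta$ in $\widehat N(\K)$, with $\kappa_1 \in N_C^-(\K[[z]])$, $\tau \in T_0(\K[[z]])$ and $\eta \in N_C(\K[[z]])$. Here $\tau|_{z=0} = 1$. We must show that $\kappa_1$ and $\tau$ have coefficients in $\cO$.

Let $w \in W_C$. Write $g = g'g''$, where $g'$ is a product of root elements for the roots in $\Inv(w)$, and $g'' \in N(\K) \cap N_{w\Delta_+}(\K)$. Then $\mu_w([g']) = \mu_w(L) = 0$. Also $\mu^w([g']) = 0$, since $g' \in N_{-w\Delta_+}(\K)$. So if $\bar w$ is a product of the $\bar s_j$ lifting $w$, the point $[g']\bar w$ has $\mu_e = \mu^e = 0$. As $\F^0$ has only one point, $g' \in G(\cO)$. Hence $\pi(g') \in N_C^-(\cO[z])$.

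Given $M$, take $w \in W_C$ to be the translation by a large multiple of a coweight in the interior of the chamber $\pm C$, with the sign for which $\Inv(w) \subset A_C$. The element $\pi(g'')$ lies in both $\widehat N(\K)$ and $\widehat N_{w\Delta_+}(\K)$, and the second group is the conjugate of the first by a cocharacter evaluated at $z$. By uniqueness of the factorization in the open cell, the $N_C^-$-factor of $\pi(g'')$ is congruent to $1$ modulo $z^M$. Hence $\kappa_1 \equiv \pi(g')$ modulo $z^M$. Since $M$ is arbitrary, $\kappa_1 \in N_C^-(\cO[[z]])$.

Now let $\gamma \in C$, so that $\pi(g)v_\gamma = \gamma(\tau)\,\kappa_1v_\gamma$. The $v_\gamma$-coordinate of $\kappa_1v_\gamma$ is $1$, so $\gamma(\tau) \in \K[z]$. Because $\pi(g) \in G_0(\K[z])$, some $\K[z]$-linear form takes the value $1$ on $\pi(g)v_\gamma$. Its value on $\kappa_1v_\gamma$ is $\gamma(\tau)^{-1}$. Thus $\gamma(\tau)$ is a unit of $\C[[t,z]][t^{-1}]$, that is, a power of $t$ times a unit of $\C[[t,z]]$. The power is trivial because $\gamma(\tau)|_{z=0} = 1$. The weights in $C$ form a basis of the weight lattice, so $\tau \in T_0(\cO[[z]])$.

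We take $\kappa = \kappa_1\tau$. The last assertion holds because $\eta$ fixes $v_\gamma$ and $\kappa$ preserves $t$-adic valuations.
\end{proof}

\subsection{Crossing a wall}
Fix $i \in I_0$ and let $C' = s_iC_0$. This chamber consists of $s_i\omega_i$ and the $\omega_l$ with $l \neq i$.

\begin{Proposition} \label{th:wall}
Let $n \ge 1$, and let $L \in \Gr$ be $C'$-simple, with $\mu_e(L) = 0$ and $\mu^e(L) \in \Z\delta^\vee$. Suppose that the $\mu_\Psi(L)$ satisfy (\ref{eq:imag}) for $C = C_0$, and satisfy (\ref{eq:trap}).

Then for all but finitely many $u \in \C$, the point $L' = Ly_i(ut^n)$ is $C_0$-simple, and $\lambda_{\omega_i}(L')$ is obtained from $\lambda_{s_i\omega_i}(L)$ by adding one part $n$. For $l \neq i$, we have $J_{\omega_l}(L') = J_{\omega_l}(L)$.
\end{Proposition}

\begin{proof}
The last assertion follows from (\ref{eq:rules}). Let $L = [g]$, and normalize $v_{s_i\omega_i}$ so that $y_i(r)v_{\omega_i} = v_{\omega_i} + rv_{s_i\omega_i}$. Put
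\[
\xi = \pi(g)v_{\omega_i}, \qquad \xi' = t^n\pi(g)v_{s_i\omega_i}.
\]
The vector which defines $J_{\omega_i}(L')$ is $\xi + u\xi'$, so we must find the zeros of a general member of this pencil.

\emph{Step 1: valuations.} Lemma \ref{th:local} for $(\Delta_+, C_0)$ shows that each $\pi(g)v_{\omega_l}$ has valuation $0$. Next apply the lemma to $(s_i\Delta_+, C')$. The systems $\Psi'$ which occur are $w\Delta_+$ with $w \in W_{C'}$ and $\alpha_i \in \Inv(w)$. By (\ref{eq:trap}), the hypothesis holds with $\mu = n\alpha_i^\vee$. So $\pi(g)v_{s_i\omega_i}$ has valuation $-n$. Thus $\xi$ and $\xi'$ have coordinates in $R$, and their reductions $\bar\xi, \bar\xi'$ modulo $t$ are nonzero.

The vector $v_{\omega_i} \wedge v_{s_i\omega_i}$ is a highest weight vector of weight $\sum_{l \neq i} m_l\omega_l$, where $m_l = -\langle \alpha_l^\vee, \alpha_i \rangle$. The representation which it generates is a direct summand of $\bigotimes_{l \neq i} V(\omega_l)^{\otimes m_l}$. Hence
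\begin{equation} \label{eq:wedge}
\text{the coordinates of } \xi \wedge \xi' \text{ generate the ideal } \ t^n \prod_{l \neq i} J_{\omega_l}(L)^{m_l}.
\end{equation}
In particular, $\bar\xi = \rho\,\bar\xi'$ for a rational function $\rho(z)$. This function does not depend on the choice of $g$.

\emph{Step 2: $\rho$ is regular at $0$ and has a simple pole at $\infty$.} Take an infinite reduced word with inversion set $A^{C'}$, and let $w$ be the product of the letters which precede the inversion $\delta - \alpha_i$. Since $w^{-1}(\delta - \alpha_i)$ is positive, no root $k\delta - \alpha_i$ with $k \ge 1$ lies in $\Inv(w)$. All other roots in $A^{C'}$ lie in $A^{C_0}$, so $w \in W^{C_0}$. Consider the two edges
\[
(\Psi,\beta) = (\Delta_+,\ \alpha_i) \qquad \text{and} \qquad (\Psi,\beta) = (-w\Delta_+,\ \alpha_i - \delta).
\]
Write $\beta = \alpha_i + m\delta$, so that $m = 0$ and $m = -1$ respectively. Both edges have length $n$, by (\ref{eq:trap}).

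In both cases Lemma \ref{th:local} applies to $(\Psi,C_0)$, with $\bar\mu = 0$. Indeed, the systems $\Psi'$ which occur are of the form $w'\Delta_+$ with $w' \in W_{C_0}$ in the first case, and $-w'\Delta_+$ with $w' \in W^{C_0}$ in the second. So we may choose the representative $g$ such that $\pi(g) = \kappa\eta$ as in that lemma. Then
\[
\eta v_{\omega_i} = v_{\omega_i}, \qquad \eta v_{s_i\omega_i} = v_{s_i\omega_i} + a\,v_{\omega_i}, \qquad a \in \K((q)).
\]
As $\beta$ is a simple root of $\Psi$, we have $a \in z^m\K[[q]]$, and the coefficient of $z^m$ is $\pm\chi_\beta(\eta)$. Since $\chi_\beta(\kappa) \in \cO$ and $n \ge 1$, equation (\ref{eq:edge}) shows that this coefficient has valuation $-n$.

Now $\xi = \kappa v_{\omega_i}$ and $\xi' = t^n\kappa v_{s_i\omega_i} + (t^na)\,\xi$. By Step 1, $t^na$ has coefficients in $\cO$, and its reduction modulo $t$ is the expansion of $1/\rho$ at $q = 0$. This expansion begins with a nonzero multiple of $z^m$, which proves the claim.

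\emph{Step 3: the zeros of $\xi'$.} Let $p \in \C^\times$ be a zero of $\bar\xi'$. We work in the local ring of $R$ at $(0,p)$, which is a regular local ring with maximal ideal $\mathfrak{m}$. Since $L$ is $C'$-simple, the coordinates of $\xi'$ generate an ideal $(t^k,\zeta)$, and the ideal in (\ref{eq:wedge}) is $(t^n)$.

The elements $t^k, \zeta$ are minimal generators, so after a change of basis over the local ring we have
\[
\xi' = (t^k, \zeta, 0), \qquad \xi = (a_1, a_2, r),
\]
where $r$ stands for all the remaining coordinates. Thus $a_1\zeta - a_2t^k$, $t^kr$ and $\zeta r$ generate $(t^n)$. It follows that $t^n$ divides $r$. Then $t^kr$ and $\zeta r$ lie in $\mathfrak{m}t^n$, and so
\[
a_1\zeta - a_2t^k = \epsilon t^n
\]
for a unit $\epsilon$. Reducing modulo $\zeta$ gives $k \le n$. By unique factorization, $a_1 = ht^k$ and $a_2 = h\zeta - \epsilon t^{n-k}$ for some $h$ in the local ring. Therefore
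\[
\xi + u\xi' = \big( (h+u)t^k,\ (h+u)\zeta - \epsilon t^{n-k},\ r \big),
\]
and $\rho$ is the reduction of $a_2/\zeta$ modulo $t$. There are two cases.

If $k = n$, then $\rho$ has a simple pole at $p$, and $\xi + u\xi'$ does not vanish at $p$.

If $k < n$, then $\rho$ is regular at $p$. Provided that $\rho(p) \neq -u$, the coordinates of $\xi + u\xi'$ generate $(t^k,\zeta')$, where $\zeta' = (h+u)\zeta - \epsilon t^{n-k}$. The elements $t$ and $\zeta'$ generate $\mathfrak{m}$, so the zero persists with the same length $k$.

\emph{Step 4: the new zeros.} At a point $p \in \C^\times$ with $\bar\xi'(p) \neq 0$, the function $\rho$ is regular, and $\xi + u\xi'$ vanishes exactly when $\rho(p) = -u$.

Let $d$ be the number of parts of $\lambda_{s_i\omega_i}(L)$ equal to $n$. By Steps 2 and 3, the function $\rho$ has degree $d+1$ on $\mathbb{P}^1$. So for all but finitely many $u$, the function $\rho + u$ has $d+1$ simple zeros, all in $\C^\times$ and outside the supports of the $J_\gamma(L)$ for $\gamma \in C'$.

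At such a zero, we may choose a local basis in which $\xi' = (1,0)$ and $\xi = (h,r)$. By (\ref{eq:wedge}), the entries of $r$ generate $(t^n)$. So the coordinates of $\xi + u\xi'$ generate $(t^n, h+u)$, and $h + u$ reduces to $\rho + u$ modulo $t$. This is a zero of the required form, of length $n$.

In summary, the zeros of $\xi'$ of length less than $n$ persist, and the $d$ zeros of length $n$ are replaced by $d+1$ new ones. None of these points lies in the support of $J_{\omega_l}(L)$ for $l \neq i$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The vertices agree by Proposition \ref{th:vertices}. Call a pair $(b,C)$ \emph{good} if $Z_b$ is $C$-simple and $\lambda_\gamma(Z_b) = \lambda_\gamma(b)$ for all $\gamma \in C$. We prove that every pair is good, by induction on its size $\sum_{\gamma \in C} |\lambda_\gamma(b)|$.

By Theorem \ref{th:poly} and Proposition \ref{th:geommoves}, moves preserve both goodness and size. So by Lemma \ref{th:moves}, we may assume that $C = C_0$ and that $(b,C_0)$ is imaginary.

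If the size is zero, then $\wt(b) = 0$ by Theorem \ref{th:poly}(iv). In this case $[1]$ is a generic point of $Z_b$, all the ideals $J_\gamma$ equal $R$, and the pair is good.

Otherwise, choose $i$ such that $\lambda_{\omega_i}(b)$ is nonempty, and let $n$ be its largest part. By Theorem \ref{th:poly}(v), the pair $(b,s_iC_0)$ has smaller size, so it is good. Let $L$ be a $\Qb$-generic point of $Z_b$ with $\mu_e(L) = 0$. By Proposition \ref{th:vertices} and Theorem \ref{th:poly}(iv), (v), it satisfies the hypotheses of Proposition \ref{th:wall}. Choose $u \in \Qb$ outside the finite exceptional set of that proposition.

For the index $i$ we have $c(L) = \eps_i(L) = n$. Hence $L' = Ly_i(ut^n)$ is again a generic point of $Z_b$, by Lemma \ref{th:stable}. It is $C_0$-simple, and $\lambda_{\omega_l}(L') = \lambda_{\omega_l}(b)$ for $l \neq i$. Finally, $\lambda_{\omega_i}(L')$ is $\lambda_{s_i\omega_i}(b)$ with a part $n$ added, and this is $\lambda_{\omega_i}(b)$ by Theorem \ref{th:poly}(v). So $(b,C_0)$ is good.
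\end{proof}

\begin{Example}
Let $G_0 = SL_2$ and $Z = (f_1^*)^n(f_0^*)^nZ_1$, where $Z_1$ is the cycle of weight $0$. By (\ref{eq:f}), a generic point of $Z$ is represented by $g = x_0(u't^{-n})x_1(ut^n)$, where $u, u'$ are polynomials in $t$ of degree $n-1$ with independent coefficients. We have
\[
\pi(g) = \begin{bmatrix} 1 & ut^n \\ u'zt^{-n} & 1 + uu'z \end{bmatrix}.
\]
The first column gives $J_{\omega_1} = (t^n, u'z) = R$. The second gives $J_{-\omega_1} = (t^n, 1 + uu'z)$, which has a single zero, of length $n$. So $\lambda_{\omega_1}(Z) = \emptyset$ and $\lambda_{-\omega_1}(Z) = (n)$. The polytope is a triangle with sides $n\alpha_0^\vee$, $n\alpha_1^\vee$ and $n\delta^\vee$.
\end{Example}

\section{Lusztig data of double MV cycles}

Fix a spherical chamber $C$ and an adapted word. The Lusztig datum of a point $L \in \Gr$ can be defined as in section \ref{se:lus}, using the $\mu_\Psi(L)$ and the $\lambda_\gamma(L)$ for $\gamma \in C$.

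\begin{Corollary} \label{th:lus}
Taking the Lusztig datum of a generic point is a bijection from $\M$ to the set of pairs consisting of a finitely supported sequence $(n_k)_{k \in \Z}$ in $\N$ and a family of partitions $(\lambda_\gamma)_{\gamma \in C}$. The datum of $Z_b$ is the PBW datum of $b$ in the sense of \cite{MT2}.
\end{Corollary}

\begin{proof}
The corresponding statements for $P(b)$ are proved in \cite{TW,MT2}. Apply Theorem \ref{th:main}.
\end{proof}

This is the relation between double MV cycles and PBW data which was asked for in \cite{Mu}. Since $\Omega$ exchanges $f_j$ and $f_j^*$, we also have $\Omega(Z_b) = Z_{b^*}$. So Kashiwara's involution is realized on double MV cycles by the Chevalley involution.

\subsection{Open questions}
We have assumed that $G$ is untwisted, which is the setting of Theorem \ref{th:BFG}. When $G_0$ is not simply-laced, the algebra $\Lieg^\vee$ is twisted, and this case is included.

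\begin{Question}
Does Theorem \ref{th:main} extend to twisted affine groups $G$?
\end{Question}

In finite type, the points with a given Lusztig datum form a dense subset of a single MV cycle \cite{K1}. Our results concern only generic points.

\begin{Question}
Is every point $L$ whose Lusztig datum is that of $Z$ contained in $Z$?
\end{Question}

\end{document}
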